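# FAILURE OF RIGIDITY FOR NONCOMMUTATIVE HENSELIAN RINGS AND LOCAL C\*-ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**1. Introduction.** Let $p$ be a prime. For a Banach algebra $B$ there is a comparison map from algebraic to topological K-theory with finite coefficients,

$$c : K_i(B;\mathbf Z/p)\longrightarrow K_i^{\rm top}(B;\mathbf Z/p).$$

Karoubi [10] showed that the topological K-theory of a real Banach algebra is the homotopy fixed point set of that of its complexification. Comparison theorems are the means of transferring such results to algebraic K-theory; see [11] for real varieties.

The map $c$ is bijective for $i\ge1$ when $B$ is $\mathbf R$ or $\mathbf C$ (Suslin [18]), a commutative C\*-algebra (Fischer [6], Prasolov [14]), or a stable C\*-algebra (Suslin and Wodzicki [19]; see also [4]). Its behaviour for general noncommutative algebras is an old problem, discussed by Rosenberg [15], [16].

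**2.** The principle behind the commutative results is rigidity. By Gabber's theorem [8], a commutative henselian local ring in which $p$ is invertible has the same mod $p$ K-groups, in degrees $\geq 0$, as its residue field. In analysis, Hensel's lemma is supplied by the holomorphic functional calculus.

The same calculus is all that topological K-theory requires. A dense $*$-subalgebra $A$ of a C\*-algebra is a *local C\*-algebra* if all the $M_d(A)$ are stable under holomorphic functional calculus. It then has the same topological K-theory as its completion [2].

Hensel's lemma and the functional calculus both make sense without commutativity, so one may hope that rigidity and comparison remain true for noncommutative rings having these properties.¹ We show that both statements are false. Let $\mathcal K^+$ be the algebra of compact operators on a separable Hilbert space, with a unit adjoined.

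---

¹ Dundas [5, § 9.6], discussing the generalization of Gabber's theorem by Clausen, Mathew and Morrow [3], suggests that commutativity should be unnecessary. Tabuada [20] proves a rigidity theorem for dg categories, in which the parameters remain commutative. The factorization property in Theorem 4 (a) is the noncommutative Hensel lemma studied by Aryapoor [1].

---

**3. THEOREM.** *There is a dense unital $*$-subalgebra $A$ of $\mathcal K^+$ with the following properties.*

*(a) If $a\in M_d(A)$, every element of $M_d(\mathcal K^+)$ in the bicommutant of $a$ belongs to $M_d(A)$. In particular $A$ is a local C\*-algebra, and it is stable under the continuous functional calculus of normal elements.*

*(b) For every prime $p$ and every even $i\geq2$, the kernel of $c:K_i(A;\mathbf Z/p)\to K_i^{\rm top}(A;\mathbf Z/p)$ contains an $\mathbf F_p$-vector space of dimension $2^{\aleph_0}$.*

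**4. THEOREM.** *There is a local $\mathbf C$-algebra $\mathcal O$, with maximal ideal $\mathfrak m$ and residue field $\mathbf C$, having the following properties.*

*(a) For a monic polynomial $P\in\mathcal O[z]$, every factorization of its reduction into two coprime monic polynomials lifts to a factorization of $P$. Every maximal commutative subring of $\mathcal O$ is a henselian local ring.*

*(b) Every equation $y=a+\sum_{l=1}^m b_l\,y\,c_l$, with $a,c_l\in\mathcal O$ and $b_l\in\mathfrak m$, has a unique solution in $\mathcal O$.*

*(c) For every prime $p$ and every even $i\geq 2$, the kernel of $K_i(\mathcal O;\mathbf Z/p)\to K_i(\mathbf C;\mathbf Z/p)$ contains an $\mathbf F_p$-vector space of dimension $2^{\aleph_0}$.*

**CONSEQUENCES AND LIMITS.**
By [18] and [19], $c$ is bijective for $\mathcal K^+$ in positive degrees. Thus $K_i(A;\mathbf Z/p)\to K_i(\mathcal K^+;\mathbf Z/p)$ is not injective for even $i\ge2$: the density theorem of topological K-theory fails for algebraic K-theory with finite coefficients.

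The failure occurs in arbitrarily high degrees, so no restriction of Quillen–Lichtenbaum type on the degree can repair it. It starts in the first possible degree, and it also occurs over $\mathbf R$ (§ 15).

Our algebras are not complete. **We do not settle the comparison problem for Banach algebras or C\*-algebras, nor the rigidity problem for adically complete rings**, which was Dundas's original question. What we show is that Hensel's lemma and the functional calculus cannot suffice for a positive answer. In § 16 we explain where the method stops.

**5.** The proof compares two rates of growth. We construct a class in $K_2$ from one relation between fourteen $n\times n$ matrices. For generic matrices, a field extension making this class divisible by $p$ has degree at least $p^{n(n-1)/2}$ (§ 9). On the other hand, an application of the functional calculus introduces only $O(n)$ new numbers. By Bézout's theorem, a proof of divisibility using a fixed number of such operations would produce an extension of degree $e^{O(n\log n)}$.²

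Throughout, $k$ is the algebraic closure of $\mathbf Q$ in $\mathbf C$. We fix $p$, an even integer $i\geq2$, and a generator $b$ of $K_{i-2}(k;\mathbf Z/p)\cong\mathbf Z/p$ (see [18]). For a $k$-algebra $R$ and $\xi\in K_2(R)$, the product $\xi b\in K_i(R;\mathbf Z/p)$ depends only on $\xi$ modulo $p$. It is natural in $R$ and compatible with Morita equivalence.

---

² The coordinates of § 8 are Gelfand–Zeitlin coordinates, as in Kostant and Wallach [12]. Related expressions of $K_2$-classes as sums of symbols are due to Fock and Goncharov [7]; see also [9]. Bounding splitting fields through value groups is a classical method for division algebras (see [21]). The use of Bézout's theorem for lower bounds in complexity is due to Strassen [17].

---

**6. Lifting unipotent matrices.** Let $F$ be a field containing $k$. The group $S(F)=St(F)/pK_2(F)$ is a central extension of $SL(F)$ by $K_2(F)/p$. We write $\tilde m$ for an arbitrary lift of $m\in SL(F)$, and $U^+$, $U^-$ for the groups of upper and lower unitriangular matrices.

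A unipotent matrix $u$ has a unique unipotent $p$-th root $r$. The element $\ell(u)=\tilde r^{\,p}$ is a lift of $u$ which does not depend on the choice of $\tilde r$. It has two properties:

1. $\tilde m\,\ell(u)\,\tilde m^{-1}=\ell(mum^{-1})$ for all $m\in SL(F)$.
2. $\ell$ is a homomorphism on $U^+$ and on $U^-$.

The first is clear. For the second, the Steinberg extension has a homomorphic section $s$ over each of these groups [13, § 9], and $\ell(u)=s(r)^p=s(u)$.

For commuting $m,m'\in SL(F)$, let $m\star m'=[\tilde m,\tilde m']\in K_2(F)/p$. This pairing is bimultiplicative and invariant under conjugation. For diagonal matrices of determinant 1 one has [13, § 8]

$$\operatorname{diag}(a_j)\star\operatorname{diag}(a'_j)=\sum_j\{a_j,a'_j\}.$$

Fix $n\geq2$ and a nonzero rational number $\varepsilon$. Suppose that $m\in SL_n(F)$ has nonzero leading principal minors $\Delta_1,\dots,\Delta_{n-1}$. It has a Gauss decomposition $m=vhw$, with $v\in U^-$ and $w\in U^+$. The diagonal factor $h$ is the product over $j$ of the matrices $\operatorname{diag}(\Delta_j,\Delta_j^{-1})$ placed in rows $j,j+1$. For $a\ne0$ and $\tau=(a-1)/\varepsilon$ we have

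$$\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}=\begin{pmatrix}1&0\\-\tau/a&1\end{pmatrix}\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}\begin{pmatrix}1&-\varepsilon/a\\0&1\end{pmatrix}.$$

Apply this identity simultaneously for all odd $j$, and then for all even $j$. We obtain $h=q_1\cdots q_8$, where the $q_l$ are unitriangular and depend only on the $\Delta_j$. Put

$$\sigma(m)=\ell(v)\,\ell(q_1)\cdots\ell(q_8)\,\ell(w).$$

If moreover $m=g$ is unipotent, its two lifts differ by an element

$$\gamma(g)=\ell(g)\,\sigma(g)^{-1}\in K_2(F)/p .$$

This construction commutes with extension of $F$. We write $g_j$ for the leading $j\times j$ block of $g$.

**7. LEMMA.** *Let $g\in SL_n(F)$ be unipotent with nonzero leading minors, and let $1\le j<n$. Suppose that $g_j$ and $f\in GL_j(F)$ are diagonal in a common basis of $F^j$, with respective eigenvalues $\lambda_1,\dots,\lambda_j$ and $\theta_1,\dots,\theta_j$. Then $g'=(f\oplus1)g(f\oplus1)^{-1}$ has the same leading minors as $g$, and*

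$$\gamma(g')=\gamma(g)+\sum_{l=1}^j\{\theta_l,\lambda_l\}.$$

*Proof.* Write $g=v_1mw_1$, where $m=g_j\oplus g''$ is block diagonal and $v_1$, $w_1$ are block lower and upper unitriangular for the partition $(j,n-j)$. The matrix

$$C=f\oplus1_{n-j}\oplus(\det f)^{-1}\in SL_{n+1}(F)$$

commutes with $m$. Hence $g'=v_1'mw_1'$, where $v_1'=Cv_1C^{-1}$ and $w_1'=Cw_1C^{-1}$ have the same shapes as $v_1$ and $w_1$. So $g$, $m$ and $g'$ have the same leading minors, and property 2 gives

$$\sigma(g)=\ell(v_1)\sigma(m)\ell(w_1),\qquad \sigma(g')=\ell(v_1')\sigma(m)\ell(w_1').$$

By property 1, conjugation by $\tilde C$ takes $\ell(g)$ to $\ell(g')$ and $\sigma(g)$ to $(C\star m)\sigma(g')$. It fixes the central element $\gamma(g)$. Therefore $\gamma(g')=\gamma(g)+C\star m$.

Now write $m=m'm''$, where $m'=g_j\oplus(\det g_j)^{-1}\oplus1_{n-j-1}$ and $m''\in 1_j\oplus SL_{n-j}(F)$. The matrix $m''$ is a product of elementary matrices commuting with $C$, so $C\star m''=0$ by property 1. The matrices $C$ and $m'$ are simultaneously diagonalized by an element of $SL_j(F)$. The formula for diagonal matrices then gives $C\star m'=\sum_l\{\theta_l,\lambda_l\}$. ∎

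**8. The generic unipotent matrix.** Put $N=n(n-1)/2$. Let $x\in U^-$ and $y\in U^+$ be $n\times n$ matrices whose off-diagonal entries are $2N$ indeterminates $t=(t_1,\dots,t_{2N})$. We set

$$L_n=k(t),\qquad g=xyx^{-1},\qquad \gamma_n=\gamma(g)\in K_2(L_n)/p.$$

The leading minors of $g$ are nonzero, since they equal 1 at $t=0$.

The map $(x,y)\mapsto xyx^{-1}$ has dense image in the variety $\mathcal N$ of unipotent matrices. It is injective where $y$ is regular, because the flag of kernels of the powers of $g-1$ then determines $x$. Hence it is birational: $\mathcal N$ is irreducible of dimension $2N$, and $L_n=k(\mathcal N)$.

We compute $\gamma_n$ in other coordinates. Take $2N$ indeterminates $\lambda_{jl},\theta_{jl}$, for $1\le l\le j<n$, and put $E=k(\lambda,\theta)$. Define

$$\chi_0=1,\qquad \chi_j=\prod_l(z-\lambda_{jl})\quad(0<j<n),\qquad \chi_n=(z-1)^n.$$

Let $g^0$ be the matrix of multiplication by $z$ on $E[z]/\chi_n$ in the basis $\chi_0,\dots,\chi_{n-1}$. It is unipotent and has entries in $k(\lambda)$. It has ones on the subdiagonal and zeros below it. Its block $g^0_j$ is the matrix of multiplication by $z$ on $E[z]/\chi_j$, and so has characteristic polynomial $\chi_j$.

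For $j<n$, let $f_j$ be the polynomial in $g_j^0$ which acts by $\theta_{jl}$ on the eigenline of $\lambda_{jl}$. Put $C_j=f_j\oplus1_{n-j}$ and

$$g^*=C_1\cdots C_{n-1}\;g^0\;C_{n-1}^{-1}\cdots C_1^{-1}.$$

Conjugation by $C_{n-1},\dots,C_{j+1}$ in succession leaves the leading $j\times j$ block unchanged. Lemma 7 therefore applies at each step, and gives

$$\gamma(g^*)=\gamma(g^0)+\sum_{j,l}\{\theta_{jl},\lambda_{jl}\}.\tag{1}$$

Here $\gamma(g^0)$ comes from $K_2(k(\lambda))/p$.

We claim that $g^*$ is a generic point of $\mathcal N$. Its block $g^*_{j+1}$ is the conjugate of $g^0_{j+1}$ by $C_1\cdots C_j$, truncated to size $j+1$. So the $\lambda$'s are algebraic over the field $k(g^*)$ generated by its entries. Put $E_1=k(g^*)(\lambda)$, and suppose by induction that $f_1,\dots,f_{j-1}$ have entries in $E_1$. Then so does $(f_j\oplus1)g^0_{j+1}(f_j\oplus1)^{-1}$. The first $j$ entries of its last row form the last row of $f_j^{-1}$.

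The matrix $f_j^{-1}$ is multiplication by some $\varphi\in E[z]/\chi_j$. Its last row lists the coefficients of $z^{j-1}$ in the remainders of $\varphi\chi_0,\dots,\varphi\chi_{j-1}$ modulo $\chi_j$. The pairing on $E[z]/\chi_j$ given by this coefficient of the product is nondegenerate and defined over $k(\lambda)$. So $\varphi$ has coefficients in $E_1$. It follows that $f_j$ and the $\theta_{jl}=\varphi(\lambda_{jl})^{-1}$ are defined over $E_1$.

Thus $E_1=E$, and $k(g^*)$ has transcendence degree $2N$, as claimed. We obtain a $k$-embedding $L_n\to E$ taking $g$ to $g^*$, and $\gamma_n$ to the class (1).

**9. PROPOSITION.** *Let $L'$ be a finite extension of $L_n$ such that $\gamma_nb=0$ in $K_i(L';\mathbf Z/p)$. Then $[L':L_n]\geq p^{N}$.*

*Proof.* Let $E'$ be a compositum of $E$ and $L'$ over $L_n$, so that $[E':E]\le[L':L_n]$. Give $E$ the monomial valuation $\nu$, trivial on $k$, for which the values of the $\theta$'s and $\lambda$'s form the basis of the lexicographically ordered group $\Gamma=\mathbf Z^{2N}$. Extend $\nu$ to $E'$. Its value group $\Gamma'$ satisfies $[\Gamma':\Gamma]\le[E':E]$. The extended valuation is a composite of $2N$ discrete valuations, with last residue field $k$.

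Since $\nu(a)\wedge\nu(1-a)=0$, Matsumoto's theorem gives a homomorphism

$$\nu_*:K_2(E')\longrightarrow\Lambda^2\Gamma',\qquad \{a,a'\}\longmapsto\nu(a)\wedge\nu(a').$$

Let $\partial:K_{i-2+2N}(E';\mathbf Z/p)\to K_{i-2}(k;\mathbf Z/p)$ be the composite of the $2N$ boundary maps of the localization sequences. These boundary maps commute, up to sign, with multiplication by $b$, and on symbols they are the tame symbols [22, V.6]. Identifying $\Lambda^{2N}\Gamma'$ with $\mathbf Z$, we therefore have

$$\partial\big(\{a_3,\dots,a_{2N}\}\,\xi\,b\big)=\pm\big(\nu_*\xi\wedge\nu(a_3)\wedge\dots\wedge\nu(a_{2N})\big)\,b$$

for $\xi\in K_2(E')$ and $a_l\in E'^{\times}$. As $b$ has order $p$, the equality $\xi b=0$ forces $\nu_*\xi\in p\Lambda^2\Gamma'$.

Apply this to $\xi=\xi_0+\sum\{\theta_{jl},\lambda_{jl}\}$, where $\xi_0\in K_2(k(\lambda))$ represents $\gamma(g^0)$. In the basis $\nu(\theta),\nu(\lambda)$ of $\Gamma$, the element $\nu_*\xi$ has the alternating matrix

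$$W=\begin{pmatrix}0&1_N\\-1_N&*\end{pmatrix},\qquad\det W=1.$$

Let $T$ be the matrix of the inclusion $\Gamma\subset\Gamma'$. Then all entries of $TWT^{\,t}$ are divisible by $p$. Taking determinants, $p^{2N}$ divides $(\det T)^2=[\Gamma':\Gamma]^2$. Hence $p^N\le[\Gamma':\Gamma]\le[L':L_n]$. ∎

**10. One relation for all $n$.** Consider the group

$$\Pi=\Big\langle\, D,Z_1,\dots,Z_{13}\ \Big|\ \prod_{l=1}^{13}[D,Z_l]=1\Big\rangle .$$

Over its group ring, $\hat D=\operatorname{diag}(D,D^{-1},1)$ and $\hat Z_l=\operatorname{diag}(Z_l,1,Z_l^{-1})$ belong to the elementary group. Their commutator is $\operatorname{diag}([D,Z_l],1,1)$. The product of the commutators of their lifts to the Steinberg group is therefore an element

$$\alpha\in K_2(k[\Pi]).$$

We now realize $\gamma_n$ as an image of $\alpha$. The Gauss decomposition of $g=xyx^{-1}$ gives the relation

$$x\cdot y\cdot x^{-1}\cdot w^{-1}\cdot q_8^{-1}\cdots q_1^{-1}\cdot v^{-1}=1 .$$

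Call these thirteen unitriangular factors $u_1,\dots,u_{13}$. By § 6, $\gamma_n=\ell(u_1)\cdots\ell(u_{13})$.

Let $D_n=\operatorname{diag}(d_1,\dots,d_n)$, with $d_j=1+j/n^2$. Every $u\in U^+$ is equal to $[D_n,Z]$ for a unique $Z\in U^+$. Indeed, the equation $D_nZD_n^{-1}=uZ$ reads

$$(d_r/d_s-1)Z_{rs}=u_{rs}+\sum_{r<j<s}u_{rj}Z_{js}\qquad(r<s),$$

and can be solved recursively. The solution is polynomial in $u$, and equals 1 for $u=1$. The same holds for $U^-$. Writing $u_l=[D_n,Z_{l,n}]$, we obtain a representation $\rho_n:k[\Pi]\to M_n(L_n)$.

Let $\alpha_n\in K_2(L_n)$ be the image of $\alpha$ under $\rho_n$ and Morita equivalence. The matrices $\hat Z_{l,n}$ and $\hat D_n\hat Z_{l,n}\hat D_n^{-1}$ are unitriangular of the same type. By properties 1 and 2 of § 6, the commutator of lifts of $\hat D_n$ and $\hat Z_{l,n}$ in $S(L_n)$ is $\ell(u_l)$. Hence

$$\alpha_n\equiv\gamma_n\pmod p.\tag{2}$$

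It remains to embed $L_n$ in $\mathbf C$. The $Z_{l,n}$ are rational functions of $t$ over $\mathbf Q$, regular at $t=0$. At $t=0$, the $u_l$ and hence the $Z_{l,n}$ tend to 1 with $\varepsilon$. Choose $\varepsilon=\varepsilon_n$, and then a ball around 0 in $\mathbf R^{2N}$, so that on this ball the $Z_{l,n}$ are regular and satisfy $\|Z_{l,n}-1\|<1/n$. Specialize $t$ to a point of the ball with algebraically independent coordinates.

Now $L_n$ is a subfield of $\mathbf C$, stable under complex conjugation. The real matrices $D_n$ and $Z_{l,n}$ are within $1/n$ of the identity in operator norm. None of these choices depends on $p$ or $i$.

**11. The algebras.** Call a sequence $(a_n)$ of complex matrices *thin* if there are constants $\delta<2$ and $C$ with the following property. For all large $n$, there is a list $\xi$ of at most $n^\delta$ complex numbers such that every entry of $a_n$ is the value at $\xi$ of a polynomial over $L_n$ of degree at most $n^C$.

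Joining such lists, we see that thin sequences of square matrices of a given size are stable under sums, products and complex scalar multiples. They are stable under adjoints, because $L_n$ is stable under conjugation. They also have the following property.

**(P)** *If $(a_n)$ is thin, with $a_n$ of size $dn$, and if $a'_n\in\mathbf C[a_n]$ for all large $n$, then $(a'_n)$ is thin.*

Indeed, $a_n'$ is a polynomial in $a_n$ of degree less than $dn$, and we add its coefficients to the list.

Let $H$ be the Hilbert sum of the spaces $\mathbf C^n$, $n\geq2$. Define $A$ to be the set of $a\in\mathcal K^+$ such that:

- for some $n_0$, the operator $a$ preserves $\bigoplus_{n<n_0}\mathbf C^n$ and each $\mathbf C^n$ with $n\ge n_0$;
- the resulting blocks $a_n\in M_n(\mathbf C)$ form a thin sequence.

This is a unital $*$-subalgebra. It contains the ideal $J$ of finite matrices, so it is dense. Put

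$$\mathcal O=A/J.$$

An element of $\mathcal O$ is thus a thin sequence $(a_n)$, considered for large $n$, such that $\|a_n-\bar a\|\to0$ for some scalar $\bar a$. If $\bar a\neq0$, then $a_n$ is invertible for large $n$, and $(a_n^{-1})$ is thin by (P). So $\mathcal O$ is local, with residue map $a\mapsto\bar a$.

**12. Functional calculus and Hensel's lemma.** We prove Theorem 3 (a) and Theorem 4 (a), (b).

Let $a\in M_d(A)$, and let $a'\in M_d(\mathcal K^+)$ lie in its bicommutant. Then $a'$ commutes with the block projections which commute with $a$. For large $n$, its block $a'_n$ commutes with every matrix commuting with $a_n$, so it is a polynomial in $a_n$. By (P), $a'\in M_d(A)$. This proves Theorem 3 (a).

Next let $P\in\mathcal O[z]$ be monic of degree $d$, with reduction $\bar P=\bar Q\bar R$, the factors being monic and coprime. The right $\mathcal O$-module $V=\mathcal O[z]/P\mathcal O[z]$ is free of rank $d$. Multiplication by $z$ is given by the companion matrix $M=(M_n)\in M_d(\mathcal O)$. Choose a contour enclosing the roots of $\bar Q$ and no root of $\bar R$. For large $n$, put

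$$e_n=\frac1{2\pi\sqrt{-1}}\oint(\zeta-M_n)^{-1}d\zeta\ \in\mathbf C[M_n].$$

By (P) and the continuity of inversion, these projections define an idempotent $e\in M_d(\mathcal O)$. It commutes with every matrix that commutes with $M$.

The module $eV$ is projective over the local ring $\mathcal O$, and its reduction is $\mathbf C[z]/\bar Q$. Put $q=\deg\bar Q$. By Nakayama's lemma, $e(1),e(1)z,\dots,e(1)z^{q-1}$ is a basis of $eV$. Hence the annihilator of $e(1)$ is $Q\mathcal O[z]$, for a monic lift $Q$ of $\bar Q$. This annihilator contains $P$, so $P=QR$ with $R$ a monic lift of $\bar R$.

A maximal commutative subring $\mathcal C$ of $\mathcal O$ contains $\mathbf C$ and is stable under inverses, so it is local with residue field $\mathbf C$. If $P\in\mathcal C[z]$, the entries of $e$ commute with $\mathcal C$, and hence belong to it. The same argument then factors $P$ over $\mathcal C$. This proves Theorem 4 (a).

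For (b), the operator $y\mapsto\sum_l b_{l,n}\,y\,c_{l,n}$ on $M_n(\mathbf C)$ has norm tending to 0. So for large $n$ there is a unique solution $y_n$, and $\|y_n-a_n\|\to0$. By Cramer's rule, its entries are polynomials of degree $O(n^2)$ in the entries of the data, multiplied by one more number, the inverse of a determinant. Thus $(y_n)$ is thin.

**13. LEMMA.** *Let $L$ be a field of characteristic 0. If a system of polynomials over $L$, in $r$ unknowns and of degrees at most $m\geq1$, has a solution in some extension of $L$, then it has a solution in an extension of degree at most $m^r$.*

*Proof.* By the Nullstellensatz, the set $X$ of solutions over $\bar L$ is nonempty. Since $L$ is infinite, Noether normalization provides a linear projection, defined over $L$, which maps $X$ finitely onto an affine space. The fibre over 0 is finite, nonempty and Galois stable. It is defined by equations of degree at most $m$, so it has at most $m^r$ points by Bézout's theorem. Any one of these points has degree at most $m^r$ over $L$. ∎

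**14. End of the proof.** For a set $S$ of integers $\geq2$, define $\rho_S:k[\Pi]\to A$ blockwise. In the $n$-th block it is $\rho_n$ if $n\in S$, and the trivial representation otherwise. These operators belong to $A$, because their blocks have entries in $L_n$ and tend to 1. Let $\alpha_S\in K_2(A)$ be the image of $\alpha$.

*The classes $\alpha_Sb$ lie in the kernels considered in Theorems 3 and 4.* The map $\rho_S$ takes its values in the C\*-algebra $B$ of block diagonal elements of $\mathcal K^+$. This is the unitization of the $c_0$-sum of the $M_n(\mathbf C)$. The group

$$K_i^{\rm top}(B;\mathbf Z/p)=\mathbf Z/p\oplus\bigoplus_n\mathbf Z/p$$

is detected by the representations $B\to\mathbf C$ and $B\to M_n(\mathbf C)$. Under each of them, $\alpha$ maps to the divisible group $K_2(\mathbf C)$, so $\alpha b$ maps to 0. Hence $c(\alpha_Sb)=0$. The image of $\alpha_Sb$ under the residue map of $\mathcal O$ vanishes for the same reason.

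*Independence.* Choose a family of $2^{\aleph_0}$ infinite sets $S$ with pairwise finite intersections. The classes $\alpha_Sb$ are killed by $p$. It suffices to show that their images in $K_i(\mathcal O;\mathbf Z/p)$ are linearly independent over $\mathbf F_p$.

Suppose that $\sum_{j=1}^m\kappa_j\alpha_{S_j}b=0$ in this group, where the $S_j$ are distinct and $\kappa_1$ is prime to $p$. Let $R_0$ be the group algebra over $k$ of the free product of $m$ copies of $\Pi$. The $\rho_{S_j}$ define a map $R_0\to\mathcal O$. Let $\beta\in K_2(R_0)$ be the sum of the $m$ copies of $\alpha$, with coefficients $\kappa_j$.

K-theory commutes with filtered colimits. So there is a factorization $R_0\to R\to\mathcal O$ through a finitely presented $k$-algebra

$$R=k\langle X_1,\dots,X_s\rangle/(F_1,\dots,F_{s'})$$

such that $\beta b=0$ in $K_i(R;\mathbf Z/p)$. We may assume that the $X_l$ include the images of the group generators and of their inverses.

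The images of the $X_l$ in $\mathcal O$ are thin sequences. Hence there are $\delta<2$ and $C$ such that, for large $n$, their $n$-th blocks have the form $P_{l,n}(\xi)$. Here $\xi\in\mathbf C^r$ with $r\le n^\delta$, and $P_{l,n}$ is a matrix of polynomials over $L_n$ of degree at most $n^C$. For the group generators and their inverses, whose blocks have entries in $L_n$, we take $P_{l,n}$ constant.

Consider the following equations in $r$ unknowns $\Xi$:

$$F_j\big(P_{1,n}(\Xi),\dots,P_{s,n}(\Xi)\big)=0\qquad(1\le j\le s').$$

Their entries are polynomials over $L_n$ of degree at most $n^{C'}$, with $C'$ independent of $n$. For large $n$ they have the complex solution $\xi$. By Lemma 13 they have a solution in a field $L'$ with

$$[L':L_n]\le n^{C'n^\delta}.$$

This solution defines a $k$-algebra map $R\to M_n(L')$, which extends the representation of $R_0$ in the $n$-th block.

Now take $n$ in $S_1$ and in none of the other $S_j$; there are infinitely many such $n$. The image of $\beta$ in $K_2(L')$ is then $\kappa_1\alpha_n$. Since $\beta b$ vanishes over $R$, formula (2) gives $\gamma_nb=0$ over $L'$. Proposition 9 yields

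$$p^{\,n(n-1)/2}\le n^{C'n^\delta}.$$

As $\delta<2$, this is false for large $n$. Theorems 3 (b) and 4 (c) are proved. ∎

**15.** *Remarks.* For any complex local C\*-algebra, $c$ is bijective in degree 1. Indeed, the two groups $K_0$ agree, and $K_1\to K_1^{\rm top}$ is onto. Its kernel is generated by classes of exponentials, hence is divisible. Thus degree 2 is the first positive degree in which a counterexample can occur.

The real operators in $A$ form a real algebra $A_{\mathbf R}$ with complexification $A$. The classes $\alpha_S$ are defined over $A_{\mathbf R}$, and for infinite $S$ they are nonzero modulo $p$ by § 14. Their images in real topological K-theory are again determined by the blocks. In each block, the image is the characteristic class in $\pi_1SL(\mathbf R)$ of a flat bundle on a surface of genus 13. Letting first $t$ and then $\varepsilon$ tend to 0 deforms the representation to one with all $Z_l=1$, so this class vanishes. Hence $c$ is not injective on $K_2(A_{\mathbf R};\mathbf Z/p)$, for any $p$.

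**16. Generalization.** The argument of § 14 uses only one property of $\mathcal O$: finitely many of its elements can be described, in the $n$-th block, by polynomials of degree $n^{O(1)}$ in $o(n^2/\log n)$ additional numbers. It applies to every algebra of sequences which has this property and contains the image of $\rho_S$, with $S$ infinite.

The AF algebra $B$ of § 14 does not have this property, since each of its elements may introduce $n^2$ new numbers. We do not know whether $\alpha_S$ is divisible in $K_2(B)$. A negative answer would give a C\*-algebra for which $c$ is not injective.

For $B$ the method gives a quantitative statement. Let $S$ be infinite. Suppose that $k[\Pi]\to B$ factors through a $k$-algebra in which $\alpha$ is divisible by $p$. Suppose also that this algebra has $s$ generators, including the images of the group generators and their inverses, and relations of degree at most $m\ge1$. Take as unknowns all the entries of the remaining generators. Lemma 13 and Proposition 9 give $p^{n(n-1)/2}\le m^{sn^2}$ for $n\in S$, whence

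$$m^{2s}\geq p .$$

So the size of any proof of divisibility in $B$ must tend to infinity with $p$. To exclude such a proof for a fixed prime would require information beyond Bézout's theorem.

## REFERENCES

[1] M. Aryapoor. Noncommutative Henselian rings. J. Algebra 322 (2009).

[2] B. Blackadar. K-theory for operator algebras, 2nd ed. Cambridge University Press (1998).

[3] D. Clausen, A. Mathew and M. Morrow. K-theory and topological cyclic homology of henselian pairs. J. Amer. Math. Soc. 34 (2021).

[4] G. Cortiñas and N. C. Phillips. Algebraic K-theory and properly infinite C\*-algebras. arXiv:1402.3197.

[5] B. I. Dundas. Applications of topological cyclic homology to algebraic K-theory. arXiv:2206.08125.

[6] T. Fischer. K-theory of function rings. J. Pure Appl. Algebra 69 (1990).

[7] V. Fock and A. Goncharov. Moduli spaces of local systems and higher Teichmüller theory. Publ. Math. IHÉS 103 (2006).

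[8] O. Gabber. K-theory of Henselian local rings and Henselian pairs. Contemp. Math. 126 (1992).

[9] A. Goncharov and O. Kislinskyi. Cluster construction of the second motivic Chern class. arXiv:2105.06426.

[10] M. Karoubi. A descent theorem in topological K-theory. arXiv:math/0509396.

[11] M. Karoubi and C. Weibel. Algebraic and Real K-theory of real varieties. Topology 42 (2003).

[12] B. Kostant and N. Wallach. Gelfand–Zeitlin theory from the perspective of classical mechanics I, II. Progr. Math. 243 and 244 (2006).

[13] J. Milnor. Introduction to algebraic K-theory. Ann. of Math. Studies 72 (1971).

[14] A. V. Prasolov. Algebraic K-theory of Banach algebras. Amer. Math. Soc. Transl. (2) 154 (1992).

[15] J. Rosenberg. The algebraic K-theory of operator algebras. K-Theory 12 (1997).

[16] J. Rosenberg. Comparison between algebraic and topological K-theory for Banach algebras and C\*-algebras. Handbook of K-theory, Springer (2005).

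[17] V. Strassen. Die Berechnungskomplexität von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten. Numer. Math. 20 (1973).

[18] A. Suslin. On the K-theory of local fields. J. Pure Appl. Algebra 34 (1984).

[19] A. Suslin and M. Wodzicki. Excision in algebraic K-theory. Ann. of Math. 136 (1992).

[20] G. Tabuada. Noncommutative rigidity. arXiv:1703.10599.

[21] J.-P. Tignol and S. A. Amitsur. Kummer subfields of Malcev–Neumann division algebras. Israel J. Math. 50 (1985).

[22] C. Weibel. The K-book. Graduate Studies in Math. 145, Amer. Math. Soc. (2013).
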